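\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\let\eps\varepsilon
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}
  {\end{proof}}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\begin{document}

\title[Ramsey numbers of paths and even cycles]{A short proof of multicolour
Ramsey bounds for paths and even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davies, Jenssen and Roberts proved that
$R_k(P_n)\leq(k-\frac14+\frac1{2k})n$ for $k\geq4$ and $n\geq64k$, and that
$R_k(C_n)\leq(k-\frac14)n+o(n)$ for $k\geq4$ and even $n$. We derive both bounds
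from one short edge count. For paths the argument quotes only Dirac's theorem,
and it gives the slightly better bound $R_k(P_n)\leq(k-\frac14)n$ for $k\geq3$
and $n\geq4k$.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

The \emph{Ramsey number} $R_k(G)$ of a graph $G$ is the smallest $N$ for which
every $k$-colouring of the edges of $K_N$ has a monochromatic copy of $G$. This
note concerns the path $P_n$ and, for even $n$, the cycle $C_n$, each on $n$
vertices. Gerencs\'er and Gy\'arf\'as~\cite{GerGya} found $R_2(P_n)$ for all
$n$, and Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} found
$R_3(P_n)$ for large $n$. With four or more colours even the asymptotic value is
unknown.

By a theorem of Erd\H{o}s and Gallai~\cite{EG}, a $P_n$-free graph has average
degree at most $n-2$. Applied to the densest colour, this gives
$R_k(P_n)\leq k(n-2)+2$. S\'ark\"ozy~\cite{Sar} was the first to lower the
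coefficient of $n$, by an amount of order $k^{-2}$. Davies, Jenssen and
Roberts~\cite{DJR} then proved that $R_k(P_n)\leq(k-\frac14+\frac1{2k})n$ for
$k\geq4$ and $n\geq64k$. We give a short proof of the following slightly stronger
statement.

\begin{theorem}\label{thm:paths}
If $k\geq3$ and $n\geq4k$, then
\[
R_k(P_n)\leq\left(k-\frac14\right)n\,.
\]
\end{theorem}

Nothing is lost by assuming $n\geq4k$, since for $2\leq n<4k$ the inequality
follows from $R_k(P_n)\leq k(n-2)+2$.

Even cycles have a parallel history. Benevides and Skokan~\cite{BenSko} showed
that $R_3(C_n)=2n$ for large even $n$, and \L uczak, Simonovits and
Skokan~\cite{LSS} obtained the general bound $kn+o(n)$. After an improvement
in~\cite{Sar}, the next theorem was proved for $k\geq4$ in~\cite{DJR}. There it
needs a second version of the argument for paths and a further lemma on matchings
in multipartite graphs. Here it follows from the same inequality as
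Theorem~\ref{thm:paths}.

\begin{theorem}\label{thm:cycles}
For fixed $k\geq3$ and even $n\to\infty$,
\[
R_k(C_n)\leq\left(k-\frac14\right)n+o(n)\,.
\]
\end{theorem}

Knierim and Su~\cite{KS} later reached $(k-\frac12)n+o(n)$ for $k\geq4$, through
an analysis of connected matchings based on the Tutte--Berge formula. Theirs is
the best asymptotic bound we know of, and we do not match its constant. It passes
through the regularity lemma even for paths, so it does not cover the explicit
range of $n$ in Theorem~\ref{thm:paths}. From below, a construction of Yongqi,
Yuansheng, Feng and Bingxi~\cite{YYFB} gives $(k-1)n-O(k)$ for even cycles and
adapts to paths (see~\cite{DJR}). The coefficient $k-1$ is widely expected to be
the right one.

\section{Methods}

Both theorems come from the following bound on the number of edges of a coloured
graph, which need not be complete.

\begin{theorem}\label{thm:count}
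Let $k\geq2$, $m\geq1$ and $N$ be integers with $(k-\frac14)m\leq N\leq km$. If
$G$ is a $k$-coloured graph on $N$ vertices with no monochromatic $P_{m+1}$, then
\[
N^2-2e(G)\geq(k-1)\,m\left(N-\left(k-\tfrac14\right)m\right).
\]
\end{theorem}

With $m$ fixed, define the \emph{deficit} of a graph $H$ to be
\[
D(H)=m\,v(H)-2e(H)\,.
\]
The deficit is additive over components, and for every vertex $x$ we have
\begin{equation}\label{eq:delete}
D(H)=D(H-x)+m-2d(x)\,.
\end{equation}
The point of the proof is that \emph{at most one colour has deficit less than
$m^2/4$}. Such a colour is close to a disjoint union of cliques, and two such
unions overlap too much to be edge-disjoint. Adding up the deficits then gives
Theorem~\ref{thm:count}. No extremal choice of colouring, count of components or
estimate for multipartite graphs is needed.

Several ingredients come from earlier work. The plan of comparing the two densest
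colours is from~\cite{Sar,DJR}. The deficit is essentially the loss function
of~\cite{KS}. Chen, Ding, Fan, Hu, Jiang and Wang~\cite{CDFHJW} also bound
deficits by applying the Cauchy--Schwarz inequality to intersections of
components; they intersect all colours at once, in a more general setting, and
obtain a much smaller saving.

We quote two results. The first is the standard form of \L uczak's
reduction~\cite{Lucz} of cycles to matchings, which is also used
in~\cite{DJR,KS}. It is due to Figaj and \L uczak~\cite[Lemma~3]{FL} (see
also~\cite[Lemma~8]{LSS}), and we need it only for Theorem~\ref{thm:cycles}.

\begin{lemma}[Figaj--\L uczak]\label{lem:FL}
Fix $k$ and a real $t>0$. Suppose that to each $\eps>0$ there correspond
$\delta>0$ and $n_1$ with the following property: if $n>n_1$ is even and $G$ is a
$k$-coloured graph with $v(G)>(1+\eps)tn$ and
$e(G)\geq(1-\delta)\binom{v(G)}2$, then some monochromatic component of $G$
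contains a matching of $n/2$ edges. Then $R_k(C_n)\leq(t+o(1))n$ for even $n$.
\end{lemma}

\begin{lemma}[Dirac~\cite{Dirac}]\label{lem:Dirac}
A graph $H$ with minimum degree at least $v(H)/2$ has a spanning path.
\end{lemma}

The next lemma finds a vertex of low degree to delete. It combines Dirac's
argument with a single rotation in the manner of P\'osa~\cite{Posa}.

\begin{lemma}\label{lem:rotate}
Let $F$ be a connected $P_{m+1}$-free graph with more than $m$ vertices. Let $K$
be a set of vertices, possibly empty, which lie on a common path and have degree
greater than $m/2$. Then there is a vertex $x\notin K$ such that $F-x$ is
connected and $d(x)\leq\min\{m/2,\,m-\abs K\}$.
\end{lemma}

\begin{proof}
Among the longest paths containing $K$, choose $P=x_1\dots x_p$ with as many ends
in $K$ as possible. Then $p\leq m$, and all neighbours of $x_1$ and $x_p$ lie on
$P$. As $F$ is connected and $P$ is not spanning, it follows that $p\geq3$. No
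cycle has vertex set $V(P)$, since an edge leaving it would give a longer path
containing $K$. So there is no $i$ for which both $x_1x_{i+1}$ and $x_ix_p$ are
edges, and hence $d(x_1)+d(x_p)<p$. By symmetry assume $d(x_1)<m/2$; in
particular $x_1\notin K$.

Whenever $x_1x_{i+1}$ is an edge, the path $x_i\dots x_1x_{i+1}\dots x_p$ has the
same vertices as $P$, so $x_i\notin K$ by the choice of $P$. Thus
$d(x_1)\leq p-\abs K\leq m-\abs K$. Finally, $F-x_1$ is connected because all
neighbours of $x_1$ lie on the path $P-x_1$.
\end{proof}

We can now describe the graphs of small deficit. The first inequality below also
follows from Kopylov's theorem~\cite{Kop}, which is quoted in~\cite{Sar,DJR}. We
prove both directly, borrowing Kopylov's idea of deleting vertices of low degree
until a dense core remains.

\begin{lemma}\label{lem:cliques}
Let $H$ be a $P_{m+1}$-free graph with $D(H)<m^2/4$. Then there is a family
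$\mathcal C$ of disjoint vertex sets, each of size at most $m$, such that
\begin{align}
2e(H)&\leq\sum_{C\in\mathcal C}\abs C^2\,,\label{eq:large}\\
D(H)&\geq\sum_{C\in\mathcal C}\left(\abs C^2-2e(H[C])\right).\label{eq:full}
\end{align}
\end{lemma}

\begin{proof}
In each component $F$ of $H$ we find a set $C$ of at most $m$ vertices such that
\begin{enumerate}
\item[(i)] $D(F)\geq\abs C^2-2e(F[C])$, and
\item[(ii)] $D(F)\geq m^2/4$ or $2e(F)\leq\abs C^2$.
\end{enumerate}
This suffices. By (i) all components have non-negative deficit, so the first
alternative in (ii) never occurs, and we may sum over the components.

If $v(F)\leq m$, take $C=V(F)$. Otherwise write $v(F)=m+j$. Let $K$ be a largest
subset of $V(F)$, possibly empty, such that $\abs K\leq m$ and every vertex of
$K$ has more than $m/2$ neighbours in $K$. Put $s=\min\{m/2,\,m-\abs K\}$. By
Lemma~\ref{lem:Dirac} the vertices of $K$ lie on a path in $F[K]$. We may
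therefore apply Lemma~\ref{lem:rotate} $j$ times, each time deleting a vertex
outside $K$ of current degree at most $s$. This leaves a set $C\supseteq K$ of
$m$ vertices, and \eqref{eq:delete} gives
\[
D(F)\geq D(F[C])+(m-2s)j\,.
\]
As $s\leq m/2$ and $\abs C=m$, this proves (i).

By the maximality of $K$, every set $U$ with $K\subsetneq U\subseteq C$ contains
a vertex with at most $m/2$ neighbours in $U$, and this vertex is not in $K$. So
we can go on deleting vertices, without increasing the deficit, until
$q=\lceil m-s\rceil\geq\abs K$ of them remain. These span at most $\binom q2$
edges, so $D(F[C])\geq q(m+1-q)\geq(m-s)s$. Hence
\[
D(F)\geq s(m-s)+(m-2s)j\geq\min\{mj,\,m^2/4\}\,,
\]
because the middle expression is concave in $s$ and equals $mj$ at $s=0$ and
$m^2/4$ at $s=m/2$. Since $D(F)\geq mj$ is equivalent to $2e(F)\leq m^2$, this
proves (ii).
\end{proof}

\section{Paths}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
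Write $N=km-a$, so that $0\leq a\leq m/4$, and regard each colour class as a
spanning subgraph of $G$. Let $B$ (blue) be the densest class and $R$ (red) the
second densest. We shall show that
\[
D(B)\geq a(m-a)\qquad\text{and}\qquad D(R)\geq\frac{m^2}4\,.
\]
Every class other than $B$ has deficit at least $D(R)$, and the $k$ deficits add
up to $kmN-2e(G)=N^2+aN-2e(G)$. It will follow that
\[
N^2-2e(G)\geq(k-1)\frac{m^2}4+a(m-a)-a(km-a)=(k-1)\,m\left(\frac m4-a\right),
\]
which is the required inequality.

\begin{claim}\label{clm:blue}
$D(B)\geq a(m-a)$.
\end{claim}

\begin{claimproof}
Since $a(m-a)\leq m^2/4$, we may assume that Lemma~\ref{lem:cliques} applies to
$B$. The sets it provides have size at most $m$ and total size at most
$(k-1)m+(m-a)$. By \eqref{eq:large} and convexity,
$2e(B)\leq(k-1)m^2+(m-a)^2=mN-a(m-a)$.
\end{claimproof}

\begin{claim}\label{clm:red}
$D(R)\geq m^2/4$.
\end{claim}

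\begin{claimproof}
Otherwise $D(B)\leq D(R)<m^2/4$, and Lemma~\ref{lem:cliques} gives families
$\mathcal B$ for $B$ and $\mathcal R$ for $R$. Consider
\[
Q=\sum_{X\in\mathcal B}\sum_{Y\in\mathcal R}\abs{X\cap Y}^2\,,
\]
the number of ordered pairs of vertices, not necessarily distinct, which lie
together both in a member of $\mathcal B$ and in a member of $\mathcal R$. Each
such pair is non-adjacent in $B$ or in $R$. The sum in \eqref{eq:full} counts the
non-adjacent ordered pairs inside the members of a family, so
\[
Q\leq D(B)+D(R)<\frac{m^2}2\,.
\]

For a vertex $u$, let $b(u)$ be the size of the member of $\mathcal B$ containing
$u$, or $0$ if there is none. Define $r(u)$ from $\mathcal R$ in the same way. By
\eqref{eq:large},
\[
\sum_u b(u)=\sum_{X\in\mathcal B}\abs X^2\geq2e(B)>mN-\frac{m^2}4\,,
\]
and likewise for $r$. Both functions take values in $[0,m]$, so
$\sqrt{br}\geq\min\{b,r\}\geq b+r-m$. Summing over the vertices and using the
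Cauchy--Schwarz inequality, we get
\[
mN-\frac{m^2}2<\sum_u\sqrt{b(u)r(u)}
=\sum_{X,Y}\abs{X\cap Y}\sqrt{\abs X\abs Y}
\leq\Bigl(Q\sum_{X,Y}\abs X\abs Y\Bigr)^{1/2}\leq N\sqrt Q\,.
\]
As $N\geq7m/4$, this gives $\sqrt Q>5m/7$. Then $Q>25m^2/49>m^2/2$, a
contradiction.
\end{claimproof}

The two claims complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Put $m=n-1$ and $N=\lfloor(k-\frac14)n\rfloor$. Then $N\leq km$ because
$n\geq4k$, and
\[
N\geq\left(k-\tfrac14\right)n-\tfrac34=\left(k-\tfrac14\right)m+k-1\,.
\]
If some $k$-colouring of $K_N$ had no monochromatic $P_n$, then
Theorem~\ref{thm:count} would give $N=N^2-2\binom N2\geq(k-1)^2m$. This is
impossible, since $(k-1)^2>k$ for $k\geq3$.
\end{proof}

\section{Even Cycles}

Theorem~\ref{thm:count} already allows for missing edges. It therefore takes the
place of the auxiliary theorem on connected matchings in~\cite{DJR}. Unlike that
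theorem it needs $\eps n$ spare vertices, but Lemma~\ref{lem:FL} supplies these.

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
We check the hypothesis of Lemma~\ref{lem:FL} with $t=k-\frac14$. It is enough to
treat $0<\eps\leq\frac14$. Take $\delta=\eps/k^2$ and $n_1=k/\eps$, and let $n$
and $G$ be as in the lemma. Put $N=\lceil(t+\eps)n\rceil$, so that
$N\leq\min\{kn,v(G)\}$. By averaging, $G$ has an $N$-vertex subgraph $G'$ with at
least $(1-\delta)\binom N2$ edges. Then
\[
N^2-2e(G')\leq N+\delta N^2\leq kn+\eps n^2<2\eps n^2\leq(k-1)\,n\,(N-tn)\,.
\]
By Theorem~\ref{thm:count} with $m=n$, the graph $G'$ contains a monochromatic
$P_{n+1}$. Alternate edges of this path form a matching of $n/2$ edges in a
monochromatic component of $G$, as required.
\end{proof}

\end{document}
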